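\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\title[The Benjamin-Ono equation at two times]{The Benjamin-Ono equation in weighted spaces: sharp unique continuation at two times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a non-zero solution of the Benjamin-Ono equation can decay at two different times. If its $L^2$-tails on one half-line at these two times have a divergent logarithmic integral, then the solution vanishes identically. In particular, exponential decay at any rate suffices. Conversely, for each monotone weight with a convergent logarithmic integral we construct a non-zero solution which decays at that rate at two prescribed times. Thus a non-zero solution can belong to the Schwartz class twice.
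\end{abstract}
\maketitle

\section{Introduction}

We consider real valued solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\Hil\partial_x^2u+u\partial_xu=0,\qquad t,x\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\Hil$ is the Hilbert transform, $\widehat{\Hil f}(\xi)=-i\,\text{sgn}(\xi)\widehat f(\xi)$.

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves. It is completely integrable, and its conserved quantities include $\int u\,dx$ and $\int u^2dx$. Global well-posedness (GWP) in $H^s(\R)$ was obtained for $s\ge1$ in \cite{Ta}, for $s\geq 0$ in \cite{IoKe}, and for $s>-1/2$ in \cite{KLV}.

Since the symbol $\xi|\xi|$ is not smooth, the flow preserves only a limited amount of spatial decay. This is usually measured in the spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
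$$
Iorio \cite{Io1}, \cite{Io2} treated integer values of $r$, and Fonseca and Ponce found the exact thresholds.

\begin{TA}[\cite{FP}]
(i) Let $s\ge 3/2$ and $0\le r\le s$. The IVP \eqref{BO} is GWP in $Z_{s,r}$ if $r<5/2$, and in $\dot Z_{s,r}$ if $5/2\le r<7/2$.

(ii) A solution $u\in C([0,T]:Z_{2,2})$ which lies in $Z_{5/2,5/2}$ at two different times has mean value zero.

(iii) A solution $u\in C([0,T]:\dot Z_{3,3})$ which lies in $Z_{7/2,7/2}$ at three different times vanishes identically.
\end{TA}

Parts (ii) and (iii) show that the ranges of $r$ in (i) cannot be enlarged. The necessity of the condition $s\ge r$ was studied by Linares and Ponce \cite{LP2}; see \cite{FLMPRR} for the dispersion generalized equation.

We are concerned with the number of times in (iii). For the Schr\"odinger and Korteweg-de Vries equations, strong enough decay at \emph{two} times forces a solution to vanish (see \cite{Zh}, \cite{EKPV1}, \cite{EKPV2}), and it was suggested in \cite{FP} that two times might suffice in (iii). Fonseca, Linares and Ponce showed that with the weight $|x|^{7/2}$ they do not.

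\begin{TB}[\cite{FLP}]
If $u_0\in\dot Z_{5,4}$ and $\int xu_0\,dx\ne0$, then the solution of \eqref{BO} belongs to $\dot Z_{4,4}$ at the time $t^*=-4\|u_0\|_2^{-2}\int xu_0\,dx$.
\end{TB}

Flores \cite{Fl} obtained such solutions with a higher power weight, under further conditions on the datum; see also \cite{Cu}. In another direction, Kenig, Ponce and Vega \cite{KPV} proved that a solution cannot vanish on an open subset of space-time unless it is zero. A survey is given in \cite{LP1}. These works leave open whether some rate of decay at two times implies $u\equiv0$. To our knowledge this was not known even for compact support, and no non-zero solution was known to decay faster than every power at two times.

We find the exact rate. Our main results are the following.

\begin{theorem}\label{T1}
Let $u\in C([0,T]:Z_{3,2})$ be a solution of the IVP \eqref{BO}. If there are two different times $t_1,t_2\in[0,T]$ such that
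\begin{equation}\label{log}
\int_1^\infty\log\Big(\|u(\cdot,t_1)\|_{L^2(R,\infty)}+\|u(\cdot,t_2)\|_{L^2(R,\infty)}\Big)\frac{dR}{R^2}=-\infty,
\end{equation}
then $u\equiv0$. The same holds with $(-\infty,-R)$ in place of $(R,\infty)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $t_1\ne t_2$, and let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing with
\begin{equation}\label{conv}
\int_1^\infty\frac{\omega(R)}{R^2}\,dR<\infty .
\end{equation}
Then the BO equation has a solution $u\not\equiv0$, which belongs to $C(\R:Z_{s,2})$ for all $s\ge2$, such that
$$
|\partial_x^ku(x,t_j)|\le c_k\,e^{-\omega(|x|)},\qquad x\in\R,\quad j=1,2,\quad k=0,1,2,\dots
$$
\end{theorem}

Theorem \ref{T1}, together with Theorem \ref{T2} applied to $\omega(R)+\sqrt R$, gives a dichotomy.

\begin{corollary}\label{C1}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing and let $t_1\neq t_2$ be points of $[0,T]$. The following are equivalent.

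(i) The only solution $u\in C([0,T]:Z_{3,2})$ of the BO equation with $e^{\omega(|x|)}u(\cdot,t_j)\in L^2(\R)$ for $j=1,2$ is $u\equiv0$.

(ii) $\int_1^\infty\omega(R)R^{-2}dR=\infty$.
\end{corollary}

\underline{Remarks}: (a) Uniqueness from two times holds for the weights $e^{a|x|}$ and $e^{a|x|/\log(2+|x|)}$, for every $a>0$. It fails for $e^{|x|^\alpha}$ with $\alpha<1$ and for $e^{|x|/\log^{2}(2+|x|)}$.

(b) Theorem \ref{T2} gives non-zero solutions which are in the Schwartz class at $t_1$ and $t_2$. Hence no space $Z_{s,r}$ allows the three times in Theorem A (iii) to be reduced to two. By Theorem A, these solutions are outside $Z_{7/2,7/2}$ at all other times.

(c) Theorem \ref{T1} involves no smallness assumption and no moment condition, and the strong decay is required on one side only. The class $C([0,T]:Z_{3,2})$ is larger than the one in Theorem A (iii), and it contains the solution for any $u_0\in Z_{3,2}$.

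(d) By \cite[Theorem 1.1]{LP2}, a solution in $C([0,T]:H^s(\R))$, $s>3/2$, with $|x|^3u(\cdot,t_j)\in L^2(\R)$ at two times belongs to $C([0,T]:H^3(\R))$. It then belongs to $C([0,T]:Z_{3,2})$ by Theorem A (i). So a solution in $C([0,T]:H^s(\R))$, $s>3/2$, with $e^{a|x|}u(\cdot,t_j)\in L^2(\R)$, $j=1,2$, is zero. The result of \cite{LP2} is not used elsewhere.

(e) The proof of Theorem \ref{T1} uses integrability. We make no claim about the generalized BO equations or about the difference of two solutions. We also do not know whether the polynomial decay on the opposite half-line can be dropped.

\vskip.1in

Theorem \ref{T1} does not follow from the linear case by perturbation, since the solution may be large and has only algebraic decay between $t_1$ and $t_2$. Let $q$ be the positive frequency part of $u$. After a change of normalization, we consider the problem
$$
\partial_t\psi=i\partial_x^2\psi+2(\partial_xq)\psi,\qquad\psi(\cdot,t_1)=1,
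$$
which is the time part of the Lax pair of Bock and Kruskal \cite{BoKr} and Nakamura \cite{Na}. We first show that \eqref{log} forces $\psi(\cdot,t_2)=1$. This step uses a triangular operator of Marchenko type, built from identities of G\'erard \cite{Ge}. It is related in spirit to Zhang's use of the analyticity of scattering data in \cite{Zh}. An expansion in time, as in the theory of time periodic potentials \cite{Ya}, then shows that $u(\cdot,t_j)$ decays exponentially on both sides.

At this point we have two Schr\"odinger equations with \emph{opposite} signs of the dispersion, whose potentials are holomorphic in the same half-plane. One carries $u(\cdot,t_1)$ to $u(\cdot,t_2)$. The other does the same for $e^{-i\int^xu}-1$, where $e^{-i\int^xu}$ is the gauge of Tao \cite{Ta}. Using them alternately, we show that $u(\cdot,t_2)$ is an entire function of polynomial growth, hence zero.

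For Theorem \ref{T2} we lift the BO flow to a complex valued flow which preserves fast decay. We then choose the datum so that the imaginary part of the lift has a spectral gap at the second time.

Section 2 collects the auxiliary results. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, respectively.

\section{Preliminary Estimates}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle f,g\rangle=\int f\bar g\,dx$, $\langle x\rangle=(1+x^2)^{1/2}$ and $D=-i\partial_x$. The spectrum of a function is the support of its Fourier transform. We denote by $\Pi$ the orthogonal projection onto the space $L^2_+$ of $L^2$ functions with spectrum in $[0,\infty)$, and we set $\Pi_-=1-\Pi$ and $H^s_+=H^s\cap L^2_+$. Hardy spaces are denoted by $\mathbb H^p$.

Replacing $u(x,t)$ by $-\frac12u(x,-t)$ turns the equation in \eqref{BO} into
\begin{equation}\label{BO2}
u_t=\partial_x(|D|u-u^2).
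\end{equation}
\emph{From now on we work with \eqref{BO2}.} It is invariant under translations, under $(x,t)\mapsto(-x,-t)$, and under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. We put $q=\Pi u$, so that
$$
u=q+\bar q,\qquad |D|u=-iq_x+i\bar q_x .
$$

Integration by parts gives
\begin{equation}\label{Z22}
\|xf'\|_2+\|\langle x\rangle^{3/2}f\|_\infty\le c\|f\|_{Z_{2,2}}.
\end{equation}
It follows that $e^{it\partial_x^2}$ is a strongly continuous group on $Z_{2,2}$. Multiplication by a function in $H^2$ is also bounded on $Z_{2,2}$.

For $a\in L^\infty$ let $\mathcal T_af=\Pi(af)$. For real $u\in H^2$ the Lax operator $L=D-\mathcal T_u$ is self-adjoint on $L^2_+$ with domain $H^1_+$, and $L\ge-\|u\|_\infty$. Since $\mathcal T_u(D+1)^{-1}$ is Hilbert-Schmidt, the spectrum of $L$ in $(-\infty,0)$ consists of isolated eigenvalues. When $u$ depends on $t$ we write $L_t$.

\begin{theorem}[{\cite[Sections 1.2 and 3]{Ge}}]\label{Lax}
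Let $u\in C([0,T]:H^2)$ solve \eqref{BO2}. Let $B_t=i(\mathcal T_{|D|u}-\mathcal T_u^2)$, and let $U(t)$ be the unitary operators on $L^2_+$ defined by $U'=B_tU$, $U(0)=I$. Then
$$
U(t)^*L_tU(t)=L_0,\qquad U(t)^*q(t)=e^{itL_0^2}q(0).
$$
\end{theorem}

For real $u\in H^3$ and $f\in\mathcal S(\R)$ we define
\begin{equation}\label{defK}
\kappa(\cdot,s)=ie^{-isL}q,\qquad \K f(x)=f(x)+\int_0^\infty\kappa(x,s)f(x-s)\,ds .
\end{equation}
Thus $\kappa(\cdot,0)=iq$ and $i\kappa_s=L\kappa$.

\begin{proposition}\label{P1}
Let $u\in C([0,T]:H^3)$ solve \eqref{BO2}, and let $\K_t$ be the operator \eqref{defK} associated to $u(t)$. Then
\begin{equation}\label{Kbound}
|\K_tf(x)-f(x)|\le c\int_{-\infty}^x|f|\,dx'.
\end{equation}
If $f(t)=e^{it\partial_x^2}f(0)$ with $f(0)\in\mathcal S(\R)$, then $\Phi=\K_tf(t)$ and its derivatives $\Phi_t,\Phi_x,\Phi_{xx}$ are bounded and continuous, and
$$
\Phi_t=i\Phi_{xx}+2q_x\Phi .
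$$
\end{proposition}

\begin{proof}
By Theorem \ref{Lax}, $\kappa=iU(t)e^{itL_0^2-isL_0}q(0)$. For large $\lambda$, the operator $(L_t+\lambda)^3:H^3_+\to L^2_+$ is an isomorphism which depends continuously on $t$. Hence $\kappa$ is a bounded continuous function of $(t,s)$ with values in $H^3_+$. This gives \eqref{Kbound}.

We have $\kappa_t=(B_t+iL_t^2)\kappa$. Since $\mathcal T_uD=D\mathcal T_u-\mathcal T_{Du}$ and $|D|u+Du=2Dq$,
$$
B_t+iL_t^2=i\big(\mathcal T_{|D|u}+D^2-D\mathcal T_u-\mathcal T_uD\big)=i\partial_x^2+2q_x+2\partial_xL_t .
$$
Therefore $\kappa_t=i\kappa_{xx}+2q_x\kappa+2i\kappa_{xs}$, and each term is bounded and continuous with values in $H^1$. It follows that
$$
(\partial_t-i\partial_x^2-2q_x)\big(\kappa f(x-s,t)\big)=2i\,\partial_s\big(\kappa_xf(x-s,t)\big).
$$
The integral of the right hand side over $s>0$ is $2q_xf$. This cancels the term $(\partial_t-i\partial_x^2-2q_x)f=-2q_xf$.
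\end{proof}

The next identity is due to Wu \cite{Wu}. We include the proof because we also need the case $\lambda=0$.

\begin{lemma}\label{L1}
Let $u\in Z_{2,2}$ be real, and let $\varphi\in H^1_+$ satisfy $L\varphi=\lambda\varphi$. If $\lambda<0$, then $|\langle\varphi,q\rangle|^2=2\pi|\lambda|\,\|\varphi\|_2^2$. If $\lambda=0$, then $\varphi=0$.
\end{lemma}

\begin{proof}
The function $w=\widehat{u\varphi}$ is in $H^1(\R)$, and it equals $(\xi-\lambda)\widehat\varphi$ for $\xi>0$. The number $\int_0^\infty w'\,\overline{\widehat\varphi}\,d\xi=-2\pi i\int xu|\varphi|^2dx$ is purely imaginary, while
$$
2\re\big(w'\,\overline{\widehat\varphi}\,\big)=|\widehat\varphi|^2+\big((\xi-\lambda)|\widehat\varphi|^2\big)',\qquad\xi>0.
$$
Hence $2\pi\|\varphi\|_2^2=\lim_{\xi\downarrow0}(\xi-\lambda)|\widehat\varphi(\xi)|^2$. For $\lambda<0$ this limit is $|w(0)|^2/|\lambda|$, and $w(0)=\langle\varphi,q\rangle$. For $\lambda=0$ it must be zero, because $\widehat\varphi\in L^2$.
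\end{proof}

\begin{proposition}\label{P2}
Let $u\in Z_{3,2}$ be real and let $F\in Z_{2,2}$. If $\langle\K f,F\rangle=0$ for all $f\in\mathcal S(\R)$, then $\Pi F=0$.
\end{proposition}

\begin{proof}
Let $J$ be the set of $\xi>0$ such that $-\xi$ is in the resolvent set of $L$. For $\xi\in J$ put $n_\xi=(L+\xi)^{-1}q$. Let $\widehat f\in C_0^\infty(J)$. We insert $e^{-\epsilon s}$ in \eqref{defK}, use
$$
\int_0^\infty e^{-\epsilon s-is\xi}\kappa(\cdot,s)\,ds=(L+\xi-i\epsilon)^{-1}q,
$$
and let $\epsilon\downarrow0$. This gives $\K f=\frac1{2\pi}\int\widehat f(\xi)e^{ix\xi}(1+n_\xi)\,d\xi$. Thus the function $m=\overline{\widehat F}$, which is Lipschitz and in $L^2$, satisfies
\begin{equation}\label{volt}
m(\xi)+\frac1{2\pi}\int_0^\infty\widehat n_\xi(\eta)\,m(\xi+\eta)\,d\eta=0,\qquad\xi\in J.
\end{equation}

For large $\xi$ we have $\|n_\xi\|_2\le c/\xi$, so $|m(\xi)|\le c\,\xi^{-1}\|m\|_{L^2(\xi,\infty)}$. Hence $\|m\|^2_{L^2(N,\infty)}\le c^2N^{-1}\|m\|^2_{L^2(N,\infty)}$ for large $N$, and $m$ vanishes near $+\infty$.

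Suppose that $\Pi F\ne0$, and let $\xi_0=\sup\{\xi:m(\xi)\ne0\}\in(0,\infty)$. A punctured neighborhood of $\xi_0$ lies in $J$. As $\xi\to\xi_0$, the function $(\xi-\xi_0)n_\xi$ converges in $L^2$ to the orthogonal projection $\varphi$ of $q$ onto $\ker(L+\xi_0)$, which may be zero. Since $(\eta+\xi)\widehat n_\xi(\eta)=\widehat u(\eta)+\widehat{un_\xi}(\eta)$ for $\eta>0$, we get
$$
(\xi-\xi_0)(\eta+\xi)\,\widehat n_\xi(\eta)\to\widehat{u\varphi}(\eta)\qquad\text{uniformly in }\eta>0 .
$$
The limit is continuous in $\eta$, and $\widehat{u\varphi}(0)=\langle\varphi,q\rangle=\|\varphi\|_2^2$. By Lemma \ref{L1} this number is $0$ or $2\pi\xi_0$. So if $d=\xi_0-\xi>0$ is small, then $|\widehat n_\xi(\eta)|\le3\pi/d$ for $0<\eta<d$.

Let $I(d)=\int_{\xi_0-d}^{\xi_0}|m|$. Then \eqref{volt} gives $I'(d)\le\frac3{2d}I(d)$, so $d^{-3/2}I(d)$ is non-increasing for small $d$. But $I(d)=O(d^2)$, because $m$ is Lipschitz and $m(\xi_0)=0$. Hence $I(d)=0$ for small $d$, which contradicts the definition of $\xi_0$.
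\end{proof}

We shall use the following classical fact (see \cite{Ko}). A bounded function $A$ with spectrum in $[0,\infty)$ belongs to $\mathbb H^\infty$ of the upper half-plane, and so
\begin{equation}\label{jensen}
\int_{-\infty}^\infty\frac{\log|A(y)|}{1+y^2}\,dy>-\infty\qquad\text{unless }A=0 .
\end{equation}

Next we introduce weighted norms on horizontal lines. For $y>0$ let $S_y=\{-y<\im z<0\}$. By the Paley-Wiener theorem the domain of $e^{yD}$ is $\mathbb H^2(S_y)$, and $e^{yD}f=f(\cdot-iy)$. Let $\mathcal O_y$ be the set of $f\in L^2$ such that $e^{-\epsilon x^2}f\in\mathbb H^2(S_y)$ for all $\epsilon>0$, and let $\mathcal O_0=L^2$. For $y\ge0$ and $\beta\in\R$ put
$$
\|f\|_{y,\beta}=\|e^{\beta x}f(x-iy)\|_{L^2(dx)}\quad\text{if }f\in\mathcal O_y,\qquad\|f\|_{y,\beta}=\infty\quad\text{otherwise}.
$$

\begin{lemma}\label{L2}
Let $f\in L^2$.

(i) The function $(y,\beta)\mapsto\|f\|_{y,\beta}$ is logarithmically convex on $[0,\infty)\times\R$.

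(ii) $\|f\|_{y,\beta}<\infty$ if and only if $f$ is in the domain of $e^{G}$, where $G$ is the self-adjoint operator $yD+\beta x$. In that case $\|f\|_{y,\beta}=\|e^Gf\|_2$.
\end{lemma}

\begin{proof}
(i) Suppose that the norm is finite at $(y_0,\beta_0)$ and $(y_1,\beta_1)$. If $y_0=y_1$ we use H\"older's inequality. If $y_0<y_1$, we choose real $a,a'$ with $2ay_j+a'=\beta_j$ for $j=0,1$. At $z=x-i\eta$ one has $|e^{iaz^2+a'z}|=e^{(2a\eta+a')x}$. The function $f_\epsilon=e^{iaz^2+a'z-\epsilon z^2}f$ is in $\mathbb H^2(S_{y_1})$, so $\|f_\epsilon(\cdot-i\eta)\|_2=\|e^{\eta D}f_\epsilon\|_2$ is logarithmically convex in $\eta$. Now let $\epsilon\downarrow0$.

(ii) The case $y=0$ is clear. For $y>0$ we have $G=e^{-i\beta x^2/(2y)}\,yD\,e^{i\beta x^2/(2y)}$. So $f$ is in the domain of $e^G$ exactly when $e^{i\beta z^2/(2y)}f\in\mathbb H^2(S_y)$, that is, when $\sup_{0\le\theta\le1}\|f\|_{\theta y,\theta\beta}<\infty$. In that case the two norms agree. By (i), the supremum is finite if $\|f\|_{y,\beta}$ is.
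\end{proof}

For $W=0$ the next result is a form of the analytic smoothing effect of \cite{HaSa}. The proof uses the analytic continuation device of Combes and Thomas \cite{CoTh}.

\begin{proposition}\label{P3}
Let $\nu=\pm1$, and let $W\in C([0,T]:H^1)$ satisfy $\Pi W=0$. If $f\in C([0,T]:L^2)$ solves $f_t=-i\nu f_{xx}+Wf$, then for all $y,b\ge0$
$$
\|f(T)\|_{y+2bT,\,\nu b}\le c_W\|f(0)\|_{y,\,\nu b},\qquad c_W=\exp\int_0^T\|W(t)\|_\infty\,dt .
$$
\end{proposition}

\begin{proof}
Assume that the right hand side is finite. Let $y_t=y+2bt$ and $G_t=y_tD+\nu bx$. For real $s$,
$$
e^{isG_t}e^{i\nu tD^2}=e^{i\nu tD^2}e^{isG_0},\qquad e^{isG_t}W(x,t)e^{-isG_t}=W(x+sy_t,t).
$$
Hence $e^{isG_t}f(t)$ solves the same equation as $f$, with potential $W(x+sy_t,t)$ and datum $e^{isG_0}f(0)$.

Both the potential (in $C([0,T]:L^\infty)$) and the datum (in $L^2$) extend to bounded continuous functions of $s$ in the strip $-1\le\im s\le0$, holomorphic in its interior. Indeed, $W(\cdot,t)$ extends to the lower half-plane, where it is bounded by $\|W(t)\|_\infty$, and for the datum we use Lemma \ref{L2} (ii). The series obtained by iterating Duhamel's formula therefore extends $s\mapsto e^{isG_T}f(T)$ in the same way, with norm at most $c_W\|e^{isG_0}f(0)\|_2$. By the spectral theorem, $f(T)$ is in the domain of $e^{G_T}$, and the value of the extension at $s=-i$ is $e^{G_T}f(T)$.
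\end{proof}

The last two lemmas are needed for Theorem \ref{T2}. The infinite product in the first one is the classical construction of Ingham \cite{In}.

\begin{lemma}\label{L3}
Let $\omega$ be as in Theorem \ref{T2}, with $\omega(R)\ge\sqrt R$. There is an even function $\Omega>0$, non-increasing on $[0,\infty)$ and with spectrum in $[-1,1]$, such that for real $x,x'$ and $|y|\le5$
\begin{equation}\label{Om}
\Omega(x)\le e^{-\omega(|x|)},\qquad\Omega(x+x')\le e^{|x'|}\Omega(x),\qquad|\Omega(x+iy)|\le4\,\Omega(x).
\end{equation}
In particular, $|\Omega^{(k)}|\le c_k\Omega$ on $\R$.
\end{lemma}

\begin{proof}
Let $n_j=\lceil\omega(2^{j+2})\rceil$. By \eqref{conv} there is $j_0$ with $\sum_{j\ge j_0}3n_j2^{-j}\le1/2$. The function
$$
f(x)=\prod_{j\ge j_0}\Big(\frac{\sin(3\cdot2^{-j}x)}{3\cdot2^{-j}x}\Big)^{n_j}
$$
is real and even, $f(0)=1$, and its spectrum lies in $[-1/2,1/2]$. For $2^j\le|x|\le2^{j+1}$ with $j\ge j_0$ we have $|f(x)|\le3^{-n_j}\le e^{-\omega(2|x|)}$. So $\Omega_0(x)=\int_x^\infty sf(s)^2ds$ is even, positive, non-increasing on $[0,\infty)$, bounded by $ce^{-\omega(2|x|)}$, and has spectrum in $[-1,1]$.

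Put $\Omega=c_0\,\Omega_0*\operatorname{sech}(\cdot/4)$. A convolution of two even functions which are non-increasing on $[0,\infty)$ is again such a function. The last two inequalities in \eqref{Om} are inherited from $\operatorname{sech}(\cdot/4)$, since $\cos(5/4)>1/4$. Also $\Omega(x)\le cc_0(e^{-\omega(|x|)}+e^{-|x|/8})$, and $\omega(R)=o(R)$ by \eqref{conv}. So the first inequality holds for small $c_0$. The bounds on the derivatives follow from Cauchy's formula.
\end{proof}

Let $\gamma_{x,\xi}(x')=\pi^{-1/4}e^{i\xi x'}e^{-(x'-x)^2/2}$. For $0\le\sigma\le4$ we use the norms
$$
\|f\|_{(\sigma)}=\iint|\langle f,\gamma_{x,\xi}\rangle|\,\frac{e^{\sigma|\xi|}}{\Omega(x)}\,dx\,d\xi .
$$
They define Banach spaces contained in $L^2$, which are weighted modulation spaces (see \cite{Gr}).

\begin{lemma}\label{L4}
Let $\sigma_t=4-3t$. The following estimates hold with constants independent of $\omega$.

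(i) $\|f/\Omega\|_1+\|e^{\sigma|\xi|}\widehat f\|_1\le c\|f\|_{(\sigma)}$, and $\|\partial_x^kf\|_{(0)}\le c_k\|f\|_{(1)}$.

(ii) $\|af\|_{(\sigma)}\le\|e^{\sigma|\xi|}\widehat a\|_1\|f\|_{(\sigma)}$.

(iii) For $0\le s\le1$,
$$
\sup_{s\le t\le1}\|e^{i(t-s)D^2}f\|_{(\sigma_t)}+\int_s^1\|\partial_xe^{i(t-s)D^2}f\|_{(\sigma_t)}\,dt\le c\|f\|_{(\sigma_s)}.
$$

(iv) If $f$ is entire and bounded for $|\im z|\le5$, then $\|f\|_{(4)}\le c\sum_\pm\|f(\cdot\pm5i)/\Omega\|_1$.
\end{lemma}

\begin{proof}
Since $f=\frac1{2\pi}\iint\langle f,\gamma_{x,\xi}\rangle\gamma_{x,\xi}\,dx\,d\xi$, it is enough to prove (i) and (iii) for $f=\gamma_{x,\xi}$, with $e^{\sigma|\xi|}/\Omega(x)$ in place of $\|f\|_{(\sigma)}$ on the right. The first estimate in (i) is then immediate from \eqref{Om}. For $0\le\tau\le1$ a Gaussian integral gives
$$
|\langle\partial^k e^{i\tau D^2}\gamma_{x,\xi},\gamma_{x',\xi'}\rangle|\le c_k\langle\xi\rangle^k\exp\Big(-\frac{|x'-x+2\tau\xi|^2+|\xi'-\xi|^2}{c}\Big).
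$$
Hence, by \eqref{Om},
$$
\|\partial^ke^{i\tau D^2}\gamma_{x,\xi}\|_{(\sigma)}\le c_k\langle\xi\rangle^ke^{(\sigma+2\tau)|\xi|}/\Omega(x).
$$
Taking $\tau=0$ we complete (i). Taking $\tau=t-s$ we get (iii), because $\sigma_t+2\tau=\sigma_s-\tau$ and $\int_0^1\langle\xi\rangle e^{-\tau|\xi|}d\tau\le c$.

Part (ii) follows from $\|e^{i\eta x}f\|_{(\sigma)}\le e^{\sigma|\eta|}\|f\|_{(\sigma)}$ and Fourier inversion. For (iv), we move the contour in $\langle f,\gamma_{x,\xi}\rangle$ to $\im z=-5\,\text{sgn}(\xi)$, which produces a factor $e^{-5|\xi|}$, and use \eqref{Om}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By the symmetries of the equation we may assume that $u\in C([0,T]:Z_{3,2})$ solves \eqref{BO2}, that the two times are $0$ and $T$, and that the half-line is $(R,\infty)$. Subscripts $0$ and $T$ denote values at these times. Constants may depend on $u$ and $T$.

Let $\psi=1+g$ be the solution of
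\begin{equation}\label{psi}
\psi_t=i\psi_{xx}+2q_x\psi,\qquad\psi(0)=1 .
\end{equation}
Since $q_x\in C([0,T]:H^2_+)$ and $H^2_+$ is an algebra, Duhamel's formula gives $g\in C([0,T]:H^2_+)$. Define
$$
\Theta=(u-D)\psi=u\psi+i\psi_x\in C([0,T]:H^1).
$$
Using \eqref{psi} we compute
$$
\Theta_t-i\Theta_{xx}+2\bar q_x\Theta=2i(q_x+\bar q_x-u_x)\psi_x+\big(u_t+iq_{xx}-i\bar q_{xx}+2uu_x\big)\psi ,
$$
and both brackets vanish. Thus
\begin{equation}\label{Theta}
\Theta_t=i\Theta_{xx}-2\bar q_x\Theta,\qquad\Theta(0)=u_0 .
\end{equation}
This problem has a unique solution in $C([0,T]:L^2)$, and it can be solved in $Z_{2,2}$. Therefore
\begin{equation}\label{Threg}
\Theta\in C([0,T]:Z_{2,2})\cap C^1([0,T]:L^2).
\end{equation}

\vskip.1in
\underline{Step 1: $\psi(T)=1$}.

Let $F=\Theta_T-u_T=(u_T-D)g_T\in Z_{2,2}$, and let
$$
\Lambda(f)=\langle\K_Tf,F\rangle,\qquad f\in\mathcal S(\R).
$$
By \eqref{Kbound}, $|\Lambda(f)|\le c\|f\|_1$. So $\Lambda(f)=\langle f,\Gamma\rangle$ for some $\Gamma\in L^\infty$.

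We claim that $\Gamma$ has spectrum in $[0,\infty)$. In this paragraph all functions are taken at time $T$. Let $\widehat f\in C_0^\infty(-\infty,0)$ and $f^s=f(\cdot-s)$. The function $g\in L^2_+$ is orthogonal to $Df$, to $\bar qf$ and to $\Pi_-(u\kappa)f^s$. Moreover,
$$
(D-u)(\kappa f^s)=i\,\partial_s(\kappa f^s)-\Pi_-(u\kappa)f^s .
$$
Hence
\begin{align*}
-\Lambda(f)&=\langle(D-u)f,g\rangle+\int_0^\infty\langle(D-u)(\kappa f^s),g\rangle\,ds\\
&=-\langle qf,g\rangle+i\int_0^\infty\partial_s\langle\kappa f^s,g\rangle\,ds=0 .
\end{align*}
Here we used that $\kappa(\cdot,0)=iq$, and that $\langle\kappa f^s,g\rangle\to0$ as $s\to\infty$ because $\kappa$ is bounded. This proves the claim.

Next we show that $\Gamma$ decays on the right, after smoothing. For $f\in\mathcal S(\R)$ let $\Phi(t)=\K_te^{i(t-T)\partial_x^2}f$. By Proposition \ref{P1} and \eqref{Theta},
$$
\partial_t(\Phi\bar\Theta)=i\,\partial_x(\Phi_x\bar\Theta-\Phi\bar\Theta_x).
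$$
Since $\Phi$ and $\Phi_x$ are bounded, \eqref{Threg} shows that $\langle\Phi,\Theta\rangle$ is constant in time. Thus
\begin{equation}\label{Lam}
\Lambda(f)=\int u_0\,\K_0(e^{-iT\partial_x^2}f)\,dx-\int u_T\,\K_Tf\,dx .
\end{equation}

Let $A=e^{-x^2}*\Gamma$. Then $\overline{A(y)}=\Lambda(f)$ with $f(x)=e^{-(x-y)^2}$. Both $f$ and $e^{-iT\partial_x^2}f$ are bounded by $ce^{-(x-y)^2/c}$. By \eqref{Kbound}, the two functions which multiply $u_0$ and $u_T$ in \eqref{Lam} are bounded by $c$ everywhere, and by $ce^{-y}$ when $y\ge1$ and $x\le y/2$. Put
$$
\rho(R)=\|u_0\|_{L^2(R,\infty)}+\|u_T\|_{L^2(R,\infty)} .
$$
Since $x^2u_0,x^2u_T\in L^2$, the Cauchy-Schwarz inequality gives $\int_R^\infty(|u_0|+|u_T|)\,dx\le c\rho(R)^{1/2}$ for $R\ge1/2$. So for $y\ge1$
$$
\log|A(y)|\le c-\min\{y,\mu(y)\},\qquad\mu(y)=-\tfrac12\log\rho(y/2).
$$

The function $\mu$ is non-decreasing, and $\int_1^\infty\mu(y)y^{-2}dy=\infty$ by \eqref{log}. The same is true of $\min\{y,\mu(y)\}$. Indeed, either this minimum equals $\mu(y)$ for all large $y$, or there are arbitrarily large $y_0$ with $\mu(y_0)\ge y_0$, and then the integral over $(y_0,\infty)$ is at least $1$.

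Since $A$ is bounded and has spectrum in $[0,\infty)$, \eqref{jensen} gives $A=0$. Hence $\Gamma=0$. By Proposition \ref{P2}, $L_Tg_T=-\Pi F=0$. By Lemma \ref{L1}, $g_T=0$. We have proved that
\begin{equation}\label{return}
\psi(0)=\psi(T)=1,\qquad\Theta(0)=u_0,\qquad\Theta(T)=u_T .
\end{equation}

\vskip.1in
\underline{Step 2: $u$ has mean value zero}.

For $\xi>0$, Duhamel's formula for $g$ gives
$$
0=\widehat g(\xi,T)=2\int_0^Te^{-i(T-t)\xi^2}\big(i\xi\,\widehat u(\xi,t)+\widehat{q_xg}(\xi,t)\big)\,dt .
$$
Both $q_x$ and $g$ are in $L^2_+$, and $\widehat u$ is bounded. So
$$
|\widehat{q_xg}(\xi)|\le c\int_0^\xi\eta\,|\widehat g(\xi-\eta)|\,d\eta\le c\,\xi^{3/2}.
$$
Dividing by $\xi$ and letting $\xi\downarrow0$, we find that the conserved quantity $\int u\,dx$ is zero. Consequently the real function
$$
\phi(x,t)=\int_{-\infty}^xu(x',t)\,dx'=-\int_x^\infty u(x',t)\,dx'
$$
satisfies
\begin{equation}\label{phi}
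|\phi|\le c\langle x\rangle^{-3/2},\qquad\phi\in C([0,T]:L^2),\qquad\phi_t=|D|u-u^2 .
\end{equation}

\vskip.1in
\underline{Step 3: $u_0$ and $u_T$ decay exponentially on both sides}.

Take $R$ so large that $|g|\le1/2$ for $|x|\ge R$ and all $t\in[0,T]$. In this region put
$$
V=\phi+i\log\psi,\qquad v=V_x=\Theta/\psi .
$$
We have $\psi_{xx}/\psi=-i(v-u)_x-(v-u)^2$ and $|D|u+2iq_x=iu_x$. So \eqref{psi} and \eqref{phi} give
\begin{equation}\label{Veq}
V_t=iV_{xx}+(v-2u)v .
\end{equation}
All the terms here are continuous, by \eqref{Threg}. By \eqref{return}, \emph{$V$ is real at $t=0$ and at $t=T$}. Also, $V$ and $v$ tend to zero as $|x|\to\infty$, uniformly in $t$. By \eqref{Z22} and \eqref{Threg},
$$
\varepsilon(x):=\sup_t|v-2u|\le c\langle x\rangle^{-3/2}.
$$
We enlarge $R$ so that $\int_{|x|\ge R}\varepsilon\,dx\le1/2$. We treat $x\ge R$. The case $x\le-R$ follows by reflection.

The functions $e_n(t)=T^{-1/2}e^{i\pi nt/T}$, $n\in\mathbb Z$, form an orthonormal basis of $L^2((0,T):\mathbb C)$ regarded as a real Hilbert space. To see this, extend functions to $(-T,T)$ by $f(-t)=\overline{f(t)}$. Let
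$$
a_n(x)=\re\int_0^TV\bar e_n\,dt,\qquad r_n(x)=\re\int_0^Ti(v-2u)v\,\bar e_n\,dt,
$$
and $N(x)=\|v(x,\cdot)\|_{L^2(0,T)}$. Then $\|(a_n')\|_{\ell^2}=N$ and $\|(r_n)\|_{\ell^2}\le\varepsilon N$. We use \eqref{Veq} and integrate by parts in $t$. The boundary term is $\re\big(-i[V\bar e_n]_0^T\big)=0$. Hence
$$
a_n''=\frac{\pi n}Ta_n+r_n,\qquad a_n(\infty)=a_n'(\infty)=0 .
$$

Put $k_n=(\pi|n|/T)^{1/2}$ and $k=k_1$. If $n\le0$, then
$$
a_n'(x)=-\int_x^\infty\cos\big(k_n(x-y)\big)r_n(y)\,dy .
$$
If $n\ge1$, then $p_\pm=a_n'\pm k_na_n$ satisfy $p_\pm'=\pm k_np_\pm+r_n$. Therefore
\begin{align*}
p_+(x)&=-\int_x^\infty e^{k_n(x-y)}r_n(y)\,dy,\\
p_-(x)&=e^{-k_n(x-R)}\big(2a_n'(R)-p_+(R)\big)+\int_R^xe^{-k_n(x-y)}r_n(y)\,dy ,
\end{align*}
and $a_n'=(p_++p_-)/2$. In both cases we obtain
$$
|a_n'(x)|\le e^{-k(x-R)}|a_n'(R)|+\int_R^\infty e^{-k(x-y)_+}|r_n(y)|\,dy .
$$
By Minkowski's inequality,
$$
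N(x)\le e^{-k(x-R)}N(R)+\int_R^\infty e^{-k(x-y)_+}\varepsilon(y)N(y)\,dy .
$$

The truncated weights $w_M(x)=\min\{e^{k(x-R)},M\}$ satisfy $w_M(x)e^{-k(x-y)_+}\le w_M(y)$. Since $N$ is bounded, we deduce that $\sup w_MN\le N(R)+\frac12\sup w_MN<\infty$. Letting $M\to\infty$, and treating $x\le-R$ in the same way, we get
$$
\|\Theta(x,\cdot)\|_{L^2(0,T)}\le ce^{-k|x|},\qquad x\in\R .
$$

By \eqref{Threg}, $\|\Theta(t)-\Theta(t')\|_\infty\le c|t-t'|^{1/2}$. So if $|\Theta(x,t)|=\theta$, then $|\Theta(x,\cdot)|\ge\theta/2$ on a subinterval of $[0,T]$ of length $\theta^2/c$. Thus $\theta^4\le ce^{-2k|x|}$. With $b=k/4$, \eqref{return} and Step 2 give
\begin{equation}\label{expdec}
|u_j(x)|+|\phi_j(x)|\le ce^{-2b|x|},\qquad j\in\{0,T\}.
\end{equation}

\vskip.1in
\underline{Step 4: $u_0$ and $u_T$ are entire}.

By \eqref{phi} and \eqref{psi}, the functions $e^{-i\phi}$ and $\bar\psi$ both solve
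\begin{equation}\label{Yeq}
Y_t=-iY_{xx}+2\bar q_xY .
\end{equation}
Hence so does $Y:=e^{-i\phi}-\bar\psi\in C([0,T]:L^2)$. By \eqref{return},
$$
Y_j=e^{-i\phi_j}-1,\qquad j\in\{0,T\}.
$$

Let $h=2bT$ and $\delta=h/8$. For $y\ge0$ define
$$
E(y)=3+\sup\big\{\|f\|_{\eta,\beta}:f\in\{u_0,u_T,Y_0,Y_T\},\ 0\le\eta\le y,\ |\beta|\le b\big\}.
$$
By \eqref{expdec}, $E(0)<\infty$. We claim that if $E=E(y)$ is finite, then
\begin{equation}\label{rec}
\log E(y+\delta)\le\log E+c(1+y)\log\big((2+y)\log E\big).
\end{equation}
Throughout this step, constants are independent of $y$.

We apply Proposition \ref{P3} to \eqref{Yeq} and to \eqref{Theta}, forward and backward in time. Since the two equations have opposite signs $\nu$, we obtain
\begin{equation}\label{four}
\|Y_T\|_{y+h,b}+\|u_T\|_{y+h,-b}\le cE,\qquad\|Y_0\|_{y+h,-b}+\|u_0\|_{y+h,b}\le cE .
\end{equation}
We give the rest of the argument at time $T$. At time $0$ it is the same, with the two ends of the real line exchanged. By \eqref{four} and Lemma \ref{L2} (i),
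\begin{align}
\|Y_T\|_{\eta,b}+\|u_T\|_{\eta,-b}&\le cE,\qquad0\le\eta\le y+8\delta,\label{one}\\
\|Y_T\|_{\eta,0}+\|u_T\|_{\eta,0}&\le cE,\qquad0\le\eta\le y+4\delta .\label{two}
\end{align}
Since $u_T$ is real, \eqref{two} gives $e^{(y+4\delta)|\xi|}\widehat u_T\in L^2$. So $u_T$ is holomorphic for $|\im z|<y+4\delta$, and bounded on smaller strips. Its primitive $\phi_T$ extends as well, and $Y_T=e^{-i\phi_T}-1$ in this strip. The case $y=0$ shows that
\begin{equation}\label{base}
|u_T(z)|+|\phi_T(z)|\le c,\qquad|\im z|\le\delta .
\end{equation}

We first improve the bound on $u_T$ from $E$ to $\log E$. By \eqref{two}, the mean value inequality on discs of radius $\delta$, and \eqref{base}, we have $e^{\im\phi_T}=|1+Y_T|<c_1E$ in $S_{y+3\delta}$. So $P=\log(c_1E)-\im\phi_T$ is positive and harmonic there. By \eqref{base}, $P(x-i\delta)\le c\log E$. Harnack's inequality in the disc with diameter $[x,x-i(y+3\delta)]$ gives
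$$
P(x-i\eta)\le c(1+y)^2\log E,\qquad\delta\le\eta\le d:=y+2\delta .
$$
At these points $|u_T|=|\nabla P|\le2P/\delta$. Together with \eqref{base}, this yields
\begin{equation}\label{Mb}
|u_T(x-i\eta)|\le M:=c(1+y)^2\log E,\qquad0\le\eta\le d .
\end{equation}
By \eqref{expdec} we may also assume that $e^{b|x|}|u_T(x)|\le M$ on $\R$.

The functions $u_T(z)\exp\big(\pm b(z-iz^2/(2d))\big)$ have modulus $|u_T|e^{\pm bx(1-\eta/d)}$ at $z=x-i\eta$. They grow at most exponentially in $S_d$, and they are bounded by $M$ on its boundary. By the Phragm\'en-Lindel\"of principle,
$$
|u_T(x-i\eta)|\le Me^{-b\delta|x|/d},\qquad0\le\eta\le y_1:=y+\delta .
$$
Integrating vertically from the real axis, we get $|\phi_T(x-iy_1)|\le c(1+y)Me^{-b\delta|x|/d}$. In particular, $\phi_T$ tends to zero at both ends of the line $\im z=-y_1$, and
\begin{equation}\label{small}
|\phi_T(x-iy_1)|\le1\qquad\text{for }|x|\ge X:=c(1+y)\log\big((2+y)\log E\big).
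\end{equation}

We can now estimate, on the line $\im z=-y_1$, the two norms which are missing in \eqref{one}.

For $x\ge-X$ we have $e^{-bx}\le e^{2bX}e^{bx}$. For $x\le-X$ we have $|Y_T|\le3|\phi_T|$ by \eqref{small}. Since $\phi_T$ is the integral of $u_T$ from $-\infty$ along the line, Young's inequality gives $\|e^{-bx}\phi_T(x-iy_1)\|_2\le b^{-1}\|u_T\|_{y_1,-b}$. So by \eqref{one},
$$
\|Y_T\|_{y_1,-b}\le ce^{2bX}E .
$$

For $x\le X$ we have $e^{bx}\le e^{2bX}e^{-bx}$. For $x\ge X$ we have $|u_T|=|e^{i\phi_T}Y_T'|\le3|Y_T'|$ by \eqref{small}. Cauchy's formula on circles of radius $\delta$ and \eqref{one} give $\|e^{bx}Y_T'(x-iy_1)\|_2\le cE$. So
$$
\|u_T\|_{y_1,b}\le ce^{2bX}E .
$$

By Lemma \ref{L2} (i), the supremum which defines $E(y_1)$ is attained at a corner of the rectangle $[0,y_1]\times[-b,b]$. Hence $E(y_1)\le ce^{2bX}E$, which is \eqref{rec}. In particular, $E(y)$ is finite for every $y$, and $u_0$ and $u_T$ are entire.

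\vskip.1in
\underline{Step 5: Conclusion}.

By \eqref{rec}, the numbers $\ell_n=\log E(n\delta)$ satisfy
$$
\ell_{n+1}\le\ell_n+c(n+1)\log\big((n+2)\ell_n\big).
$$
Choose $K\ge\ell_0$ so large that $c(\log K+4\log(n+2))\le3K(n+1)$ for all $n\ge0$. By induction, $\ell_n\le K(n+1)^3$. Then \eqref{Mb} and the identity $u_T(\bar z)=\overline{u_T(z)}$ give
$$
|u_T(z)|\le c(1+|z|)^5,\qquad z\in\mathbb C .
$$
By Liouville's theorem $u_T$ is a polynomial. It belongs to $L^2(\R)$, so it is zero. The conservation of the $L^2$-norm gives $u\equiv0$. \qed

\section{Proof of Theorem \ref{T2}}

We shall find an absolute constant $T\in(0,1]$ such that the theorem holds for \eqref{BO2}, with the times $0$ and $T$, for every $\omega$. The general case follows by translation and scaling, since \eqref{conv} is preserved when $\omega(R)$ is replaced by $\omega(R/\lambda)$.

We may assume that $\omega(R)\ge\sqrt R$. Let $\Omega$ be the weight in Lemma \ref{L3}. In Steps 1--3 the constants $c$ do not depend on $\omega$ or on $T$.

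\vskip.1in
\underline{Step 1: A complex lift of the flow}.

For a real datum $u_0$ we consider the problem
\begin{equation}\label{lift}
v_t=-iv_{xx}-\partial_x(2uv-v^2),\qquad u:=\Pi v+\overline{\Pi v},\qquad v(0)=u_0 .
\end{equation}
If $v\in C([0,1]:H^3)$ solves \eqref{lift}, then $u$ solves \eqref{BO2} with $u(0)=u_0$. Indeed, $2uv-v^2=u^2-(u-v)^2$, and $u-v$ has spectrum in $(-\infty,0]$. So $q=\Pi v$ satisfies $q_t=-iq_{xx}-\partial_x\Pi(u^2)$, which is equivalent to \eqref{BO2}. The advantage of \eqref{lift} is that its dispersion is local, and the non-local function $u$ appears only as a coefficient.

We solve \eqref{lift} in the Banach space of all $v\in C([0,1]:L^2)$ with
$$
\tn v\tn=\sup_{0\le t\le1}\|v(t)\|_{(\sigma_t)}+\int_0^1\|v_x(t)\|_{(\sigma_t)}\,dt<\infty .
$$
The nonlinear term $\mathcal N=-2u_xv-2uv_x+2vv_x$ is the restriction to the diagonal of a real bilinear map $\mathcal N(v,\tilde v)$. Since $|\widehat u(\xi)|=|\widehat v(|\xi|)|$, parts (i) and (ii) of Lemma \ref{L4} give
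$$
\int_0^1\|\mathcal N(v,\tilde v)\|_{(\sigma_t)}\,dt\le c\,\tn v\tn\,\tn\tilde v\tn .
$$
By part (iii),
$$
\tn e^{itD^2}u_0\tn\le c\|u_0\|_{(4)},\qquad\Big|\!\Big|\!\Big|\int_0^te^{i(t-s)D^2}\mathcal N(v,\tilde v)\,ds\Big|\!\Big|\!\Big|\le c\,\tn v\tn\,\tn\tilde v\tn .
$$
So for small $\epsilon$ and $\|u_0\|_{(4)}\le\epsilon$, the contraction principle gives a solution of \eqref{lift} with $\tn v\tn\le c\|u_0\|_{(4)}$. The solutions $v,\tilde v$ with two such data $u_0,\tilde u_0$ satisfy
\begin{equation}\label{lip}
\begin{aligned}
\tn v-\tilde v\tn&\le c\|u_0-\tilde u_0\|_{(4)},\\
\tn v-\tilde v-e^{itD^2}(u_0-\tilde u_0)\tn&\le c\,\epsilon\,\|u_0-\tilde u_0\|_{(4)} .
\end{aligned}
\end{equation}
Since $\sigma_t\ge1$, Lemma \ref{L4} (i) shows that $v\in C([0,1]:H^k)$ and
\begin{equation}\label{vdec}
\sup_{0\le t\le1}\|\partial_x^kv(t)/\Omega\|_1<\infty\qquad\text{for all }k\geq0 .
\end{equation}

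\vskip.1in
\underline{Step 2: The imaginary part of the lift}.

Write $v=v_1+iv_2$ with $v_1,v_2$ real. Then
\begin{equation}\label{uv}
u=v_1-\Hil v_2 ,
\end{equation}
so only the term $\Hil v_2$ can prevent $u$ from decaying like $\Omega$. The imaginary part of \eqref{lift} is
$$
\partial_tv_2=-\partial_x^2v_1+2\partial_x(v_2\Hil v_2),\qquad v_2(0)=0 .
$$
Define
$$
Q(f,\tilde f)(x)=\frac1\pi\iint_{y<x<y'}\frac{f(y)\tilde f(y')}{y-y'}\,dy\,dy' .
$$
For real $f\in L^1\cap L^2$ we have $\int_{-\infty}^xf\,\Hil f=Q(f,f)(x)$, because $f1_{(-\infty,x)}$ is orthogonal to its own Hilbert transform. If $y<x<y'$, then $\Omega(x)\ge\min\{\Omega(y),\Omega(y')\}\ge\Omega(y)\Omega(y')$. Integrating first in $x$, we get
\begin{equation}\label{Qb}
\|Q(f,\tilde f)/\Omega\|_1\le\|f/\Omega\|_1\|\tilde f/\Omega\|_1 .
\end{equation}

It follows that, for $0<T\le1$,
\begin{equation}\label{G}
v_2(T)=-T\,\partial_x^2G,\qquad G=G(u_0):=\frac1T\int_0^T\big(v_1-2Q(v_2,v_2)\big)\,dt .
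\end{equation}
The function $\mathcal R(u_0):=G(u_0)-u_0$ is real, and $\mathcal R(0)=0$. By Lemma \ref{L4} (i) and (iii),
$$
\|(e^{itD^2}-1)f\|_{(0)}\le\int_0^t\|\partial_x^2e^{isD^2}f\|_{(0)}\,ds\le c\,t\,\|f\|_{(4)} .
$$
Combining this with \eqref{lip} and \eqref{Qb}, we obtain
\begin{equation}\label{Rlip}
\big\|\big(\mathcal R(u_0)-\mathcal R(\tilde u_0)\big)/\Omega\big\|_1\le c(T+\epsilon)\|u_0-\tilde u_0\|_{(4)} .
\end{equation}

\vskip.1in
\underline{Step 3: Choice of the datum}.

Fix a real even function $\chi\in\mathcal S(\R)$ such that $\widehat\chi=1$ on $[-2,2]$ and $\widehat\chi$ is supported in $[-3,3]$. Put
$$
\mathcal Pf=\Omega\cdot\big(\chi*(f/\Omega)\big),\qquad f_0(x)=\Omega(x)\chi(x)\cos(5x).
$$
The function $\chi$ is entire, and $\chi(\cdot+iy)\in\mathcal S(\R)$ for every $y$. So \eqref{Om} and Lemma \ref{L4} (iv) give
$$
\|\mathcal Pf\|_{(4)}\le c\|f/\Omega\|_1,\qquad0<\|f_0\|_{(4)}<\infty .
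$$
By \eqref{Rlip}, we can fix absolute constants $T$ and $\epsilon$ such that $\mathcal P\mathcal R$ has Lipschitz constant at most $1/2$ on the ball of real functions with $\|u_0\|_{(4)}\le\epsilon$. Let $\alpha=\epsilon/(2\|f_0\|_{(4)})$. By the contraction principle, the equation
$$
u_0=\alpha f_0-\mathcal P\mathcal R(u_0)
$$
has a solution in this ball. It is not zero, because $\mathcal R(0)=0$. For this datum, with $\mathcal R=\mathcal R(u_0)$,
$$
G=\Omega\,p,\qquad p=\alpha\chi\cos(5x)+\mathcal R/\Omega-\chi*(\mathcal R/\Omega)\in L^1 ,
$$
and $\widehat p=0$ on $[-2,2]$.

\vskip.1in
\underline{Step 4: Decay at the two times}.

We have $G/\Omega\in L^1$. By \eqref{G} and \eqref{vdec}, $G^{(k)}/\Omega\in L^1$ for all $k\ge2$. The same holds for $k=1$, by \eqref{Om} and the inequality
$$
\|G'\|_{L^1(I)}\le c\big(\|G\|_{L^1(I)}+\|G''\|_{L^1(I)}\big)
$$
on intervals $I$ of length one. Since $|\Omega^{(k)}|\le c_k\Omega$, all the derivatives of $p=G/\Omega$ are integrable. Hence $p$ and $\Hil p$ belong to $H^k$ for every $k$.

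The spectrum of $\Omega$ lies in $[-1,1]$, and that of $p$ lies outside $(-2,2)$. So multiplication by $\Omega$ does not change the sign of any frequency of $p$. This gives Bedrosian's identity $\Hil(\Omega p)=\Omega\,\Hil p$ (see \cite{Bed}). By \eqref{uv} and \eqref{G},
$$
u(0)=v(0),\qquad u(T)=v_1(T)+T\,\partial_x^2(\Omega\,\Hil p).
$$
By \eqref{vdec}, all the derivatives of $v(0)/\Omega$ and $v_1(T)/\Omega$ are integrable, hence bounded. We conclude that
$$
|\partial_x^ku(x,0)|+|\partial_x^ku(x,T)|\le c_k\,\Omega(x)\le c_k\,e^{-\omega(|x|)},\qquad k=0,1,2,\dots
$$
In particular, $u_0$ is a non-zero Schwartz function. By Theorem A (i) and the uniqueness of solutions in $C([0,T]:H^2)$, $u$ extends to a solution in $C(\R:Z_{s,2})$ for every $s\ge2$. \qed

\end{document}
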